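\documentclass[twocolumn,prl,aps]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Singular resistivity and Fermi-surface geometry near charge instabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask on which two-dimensional Fermi surfaces the singular quasiparticle scattering found near phase separation gives a singular resistivity. Within the full linearized kinetic equation we prove that, unless the Fermi surface obeys an explicit geometric identity, the resistivity is at most of the order of $T^2$ plus the nonsingular scattering rate. The expected $T^{4/3}$ law is then absent from the clean metal. The bound covers concave, open and compensated Fermi surfaces, and it is uniform in the distance from the instability. For two convex pockets the identity is perfect nesting. For any number of convex pockets we also solve the equation exactly at low temperature. This gives the converse statement, the coefficient of the $T^{4/3}$ law where it holds, and a resistivity plateau where it fails.
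\end{abstract}
\maketitle

The anomalous resistivity of correlated metals is often attributed to the soft mode of a nearby instability. For charge instabilities this idea was given a microscopic basis by Castellani, Di Castro and Grilli \cite{CDG}. In the infinite-$U$ Hubbard-Holstein model they found a quasiparticle scattering amplitude which diverges at zero momentum transfer near phase separation (PS), with the form known from gauge theories \cite{gauge}. Long-range Coulomb (LRC) forces move the divergence to a finite wavevector. Near PS they inferred a scattering rate proportional to $T^{2/3}$ and a resistivity proportional to $T^{4/3}$.

Two objections have been raised against reading the resistivity off the scattering rate. The first is that a singularity at finite wavevector heats only a few points of the Fermi surface (FS), while the rest carries the current \cite{HR,rosch}. The second is that small-angle collisions conserve momentum. Maslov, Yudson and Chubukov \cite{MYC,PYM} argued that umklapp processes cannot then produce the $T^{4/3}$ law in a clean single band. They also showed that the law is missing from a convex FS even in the presence of impurities.

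The law has therefore been sought in metals with several bands. It was obtained in a two-band model in Ref.~\cite{MYC}. Wang and Berg \cite{WB} obtained it for clean compensated metals, where the total momentum carries no current, together with a $T^{5/3}$ law when some pockets have cold spots. Both calculations use circular pockets. On a concave FS the odd deformations have been assigned the singular relaxation rate \cite{guo}, and an exact solution of the kinetic equation is available for one isotropic band \cite{KYM}.

In this letter we determine which Fermi surfaces allow the singular scattering to control the current. Our starting point is that a soft mode of given direction couples only to the points of the FS tangent to it, so that each such group of points conserves its own momentum. This idea goes back to work of Gurzhi, Kopeliovich and Rutkevich on phonon drag in two dimensions \cite{GKR}. We show that the group momenta survive critical scattering up to a rate $T^2$, and we find exactly when they carry no current. It turns out that compensation is not sufficient for the $T^{4/3}$ law: circular pockets belong to an exceptional class. For convex pockets we then obtain the conductivity from upper and lower bounds which coincide.

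-{\it The model} - We consider $N$ spin species of quasiparticles with energy $\xi_{\bm k}=\xi_{-\bm k}$, measured from the Fermi level, and velocity $\bm v$. The FS consists of finitely many disjoint analytic curves, or sheets. They may be closed or open, none is straight, and $\bm v\neq0$ on them. The $t$-$t'$ band of Ref.~\cite{CDG}, away from the van Hove filling, is an example. Near PS we take the amplitude of that work,
\begin{equation}
\Gamma(\bm q,\omega)=-\frac{1}{D+Bq^2-iC\omega/|q|}.
\label{amp}
\end{equation}
The mass $D\ge0$ may depend on $T$ in any way. We allow $B$ and $C$ to be smooth positive functions of the axis of $\bm q$, except possibly along finitely many directions.

At leading order in $1/N$, transport is governed by the linearized Boltzmann equation with the golden-rule rate of $\Gamma$ \cite{WB}. All our statements concern this equation. We write the deviation from the Fermi function $n$ as $-n'\phi_{\bm k}$ times the electric force, and set $\langle\phi,\psi\rangle=\int d^2k\,(-n')\phi\psi$. Along a principal axis $x$, and in units of $Ne^2/(2\pi)^2$, the conductivity is \cite{ziman}
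\begin{equation}
\sigma=\frac1\rho=\sup_\phi\big\{2\langle v_x,\phi\rangle-Q_s[\phi]-Q_0[\phi]\big\},
\label{var}
\end{equation}
where $Q_s+Q_0$ is the quadratic form of the collision operator.

A collision consists of two transitions, $\bm k\to\bm k+\bm q$ and $\bm p+\bm q\to\bm p$, with the same energy transfer $\omega$. The singular part $Q_s$ contains the collisions with $|q|\le q_0$ and $|\omega|\le v_0|q|$ in which the mean energy $\bar\xi$ of each transition obeys $|\bar\xi|\le\xi_0$. The three cutoffs are small but independent of $T$.

The remainder $Q_0$ contains impurity scattering, collisions with a bounded amplitude, including umklapp, and exponentially rare processes. We describe it by a background rate $\gamma(T)$, defined by $Q_0[\phi]\le c\gamma\max\phi^2$. In a clean metal $\gamma$ is the ordinary Fermi-liquid rate, of order $T^2$ up to logarithms. Throughout, $c$ denotes constants independent of $T$ and $D$.

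Let $\Delta_{\bm k}\phi=\phi_{\bm k+\bm q}-\phi_{\bm k}$. The transitions with given $(\bm q,\omega)$ have the measure
\[
\mu(d\bm k)=|n_{\bm k}-n_{\bm k+\bm q}|\,\delta(\xi_{\bm k+\bm q}-\xi_{\bm k}-\omega)\,d^2k,
\]
whose total weight we call $|\mu|$. The golden rule gives
\[
Q_s=\int\! d^2q\,d\omega\,\frac{W}{2|\mu|}\iint\!\mu(d\bm k)\mu(d\bm p)(\Delta_{\bm k}\phi-\Delta_{\bm p}\phi)^2,
\]
with $W=N|\Gamma|^2|\mu|/[64\pi^3T\sinh^2(\omega/2T)]$. The double integral is proportional to a variance, so that
\begin{equation}
Q_s=\min_b\int\! d^2q\,d\omega\,W\!\int\!\mu(d\bm k)\,[\Delta_{\bm k}\phi-b(\bm q,\omega)]^2 .
\label{Qs}
\end{equation}
The function $b$ describes the drag of the charge mode by the current.

For a direction $\bm e=(\cos\alpha,\sin\alpha)$, let $\bm k_j(\alpha)$ be the points of the FS with tangent parallel to $\bm e$. We call $\alpha$ regular if the curvature is nonzero at all these points and $B,C$ are smooth and positive around $\alpha$. Only finitely many directions are not regular. For regular $\alpha$ we define
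\[
\frac{d\bm k_j}{d\alpha}=r_j\bm e,\qquad R_j=|r_j|,\qquad w_j=\frac{R_j}{v_j^2},
\]
so that $R_j$ is the radius of curvature. We also set $\eta_j={\rm sgn}\,(\bm e\cdot\nabla)^2\xi$, which is $+1$ at electronlike points and $-1$ at holelike ones. Differentiating $\bm v\cdot\bm e=0$ gives $(\bm e\cdot\nabla)^2\xi=\eta_jv_j/R_j$. It also shows that, if each sheet is oriented with the occupied states on its left, $\bm k_j$ advances with increasing $\alpha$ when $\eta_j=1$ and recedes when $\eta_j=-1$.

Take now $\bm q=q\bm e$, with $q$ of either sign, and put $\nu=\omega/q$. By the mean value theorem every transition in $Q_s$ passes through a point where $\bm v\cdot\bm e=\nu$, so it lies close to one of the $\bm k_j$. Both $\nu$ and $\bar\xi$ are smooth functions of $q^2$ and of the midpoint $\bm m=\bm k+\bm q/2$. At $q=0$ they reduce to $\bm v\cdot\bm e$ and $\xi$, whose Jacobian at $\bm k_j$ has modulus $1/w_j$. With $\kappa=q^2+|\nu|+|\bar\xi|$, the implicit function theorem gives $\bm m=\bm k_j+O(\kappa)$ and
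\begin{equation}
\mu(d\bm k)=|n_{\bm k}-n_{\bm k+\bm q}|\,\frac{w_j}{|q|}\,[1+O(\kappa)]\,d\bar\xi ,
\label{mu}
\end{equation}
uniformly on compact sets of regular directions. Since $\int d\bar\xi\,|n_{\bm k}-n_{\bm k+\bm q}|=|\omega|$, we have $|\mu|\le c|\omega/q|$. In the same way $\int\mu(d\bm k)\,\bar\xi^2\le c|\omega/q|(T^2+\omega^2)$.

Finally, let $u$ be a smooth function on the FS, extended to a function $\phi$ which is constant along the normals near the FS and vanishes far from it. Then $\Delta_{\bm k}\phi=q\,\bm e\cdot\nabla\phi(\bm m)+O(q^3)$, and hence
\begin{equation}
\Delta_{\bm k}\phi=\frac{q}{r_j}\frac{du(\bm k_j)}{d\alpha}+O\big(|q|^3+|\omega|+|q\bar\xi|\big).
\label{delta}
\end{equation}

- {\it The results} - Assign a constant $y_a$ to each sheet $a$, and form the sum over the points with a common tangent
\begin{equation}
M(\alpha)=\sum_j\eta_j\,\big[k_{jy}(\alpha)-y_{a(j)}\big]^2 .
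\label{M}
\end{equation}
We call the FS {\it balanced} if no sheet winds around the zone in the $y$ direction and the $y_a$ can be chosen so that $M$ does not depend on $\alpha$. Our first result is that on every FS which is not balanced, for small enough cutoffs and low $T$,
\begin{equation}
\rho\le c\,(\gamma+T^2)\qquad\hbox{for all }D\ge0 .
\label{bound}
\end{equation}

To prove it, choose a smooth function $h(\alpha)=-h(\alpha+\pi)$ which vanishes within an angle $2\alpha_0$ of the non-regular directions. Define $u$ on the FS by
\begin{equation}
\frac{du(\bm k_j)}{d\alpha}=r_j\,h(\alpha).
\label{inv}
\end{equation}
The choice $h=\cos\alpha$ would give the momentum $k_x$, while a general $h$ gives each group its own drift. The function $u$ is single valued provided that
\begin{equation}
\int_0^\pi\! d\alpha\,h\sum_{j\in a}\eta_jr_j=0
\label{close}
\end{equation}
for each sheet $a$.

We insert the extension $\phi$ of $u$ in Eq.~(\ref{Qs}), with $b=qh(\alpha)$. If $\alpha$ lies within $\alpha_0$ of a non-regular direction, then $b=0$. For small cutoffs the transition also lies where $\phi$ is constant, so it contributes nothing. For all other directions $b$ cancels the leading term of Eq.~(\ref{delta}). Using $|\Gamma|^2\le cq^2/(q^6+\omega^2)$ and the bounds on $\mu$ we find
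\begin{align}
Q_s[\phi]&\le c\int\!\frac{\omega^2\,d\omega}{T\sinh^2(\omega/2T)}\int_0^{q_0}\!\!q\,dq\,
\frac{q^6+\omega^2+q^2T^2}{q^6+\omega^2}\nonumber\\
&\le c\,\big(q_0^2T^2+T^{10/3}\big).
\label{T2}
\end{align}
The remainder in Eq.~(\ref{delta}) thus cancels the singular denominator of the amplitude. By Eq.~(\ref{var}), $\sigma\ge\langle v_x,\phi\rangle^2/(Q_s+Q_0)$. The bound (\ref{bound}) therefore follows if one of these functions overlaps with the current.

As $T\to0$ the overlap tends to $\oint u\,dk_y$, taken over all sheets. If some sheet winds along $y$, we take $h=0$, with $u=1$ on that sheet and $u=0$ on the others. Otherwise an integration by parts gives
\begin{equation}
\oint u\,dk_y=-\int_0^\pi\! d\alpha\,h\sum_j\eta_jr_jk_{jy}.
\label{overlap}
\end{equation}
Suppose that this vanishes for every $h$ obeying Eq.~(\ref{close}). It is then a linear combination of the finitely many functionals (\ref{close}). Calling the coefficients $-y_a$, we obtain
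\begin{equation}
\sum_j\eta_jr_j\,(k_{jy}-y_{a(j)})=0
\label{diff}
\end{equation}
in all regular directions. Since $dk_{jy}/d\alpha=r_j\sin\alpha$, this says that $dM/d\alpha=0$. Moreover $M$ is continuous, because the two points which merge at an inflection have opposite $\eta_j$. The FS is therefore balanced, and the proof is complete.

The argument is unchanged if the coupling carries a bounded form factor, as at a nematic instability. The directions tangent to its isolated zeros are simply counted as non-regular. On an unbalanced FS, Eq.~(\ref{bound}) thus excludes both the $T^{4/3}$ and the $T^{5/3}$ laws found in Ref.~\cite{WB} for clean circular pockets.

Balance is a very restrictive condition. If all sheets are closed, multiplying Eq.~(\ref{diff}) by $\cos\alpha$ and integrating gives $\oint k_x\,dk_y=0$, so the metal must be compensated. A single closed sheet is never balanced, in agreement with Ref.~\cite{MYC}. Compensation, however, is one condition, whereas Eq.~(\ref{diff}) is a condition for every $\alpha$.

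Consider convex pockets, each centered at a time-reversal invariant momentum. Let $\alpha\in[0,2\pi)$ label the point of pocket $a$ with counterclockwise tangent $\bm e$, and let $Y_a(\alpha)$ be its ordinate measured from the center. Then $Y_a'=R_a\sin\alpha$, and balance means that $\sum_a\eta_aY_a^2$ is constant, or
\begin{equation}
\sum_a\eta_aR_aY_a=0 .
\label{bal}
\end{equation}
For one electron and one hole pocket, $Y_1^2-Y_2^2$ must be constant. Each $Y_a$ vanishes somewhere, so the constant is zero. Both functions increase on $(0,\pi)$, whence $Y_1=Y_2$ and $R_1=R_2$. The pockets are then translates of each other, that is, perfectly nested.

For any number of ellipses $\bm k\cdot{\sf E}_a^{-1}\bm k=1$, with $\bm k$ measured from the center and normal $\hat{\bm n}=(\sin\alpha,-\cos\alpha)$, one has
\[
Y_a^2=({\sf E}_a)_{yy}-\frac{\sin^2\!\alpha\,\det{\sf E}_a}{\hat{\bm n}\cdot{\sf E}_a\hat{\bm n}} .
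\]
Balance requires $\sum_a\eta_a\det{\sf E}_a/(\hat{\bm n}\cdot{\sf E}_a\hat{\bm n})=0$. Two terms share their complex poles in $\cot\alpha$ only if their matrices are proportional. Electrons and holes must therefore compensate separately for each shape and orientation of the ellipses. In particular, compensated circles are always balanced.

Consider next two open sheets which are graphs over $k_x$ and are exchanged by inversion, each with two zeros of curvature per period. A sheet has either no tangent along $\bm e$, in which case $M=0$, or two, at points $\bm k_\pm$ with opposite $\eta$ and $r$ of opposite sign. Balance then reads $(k_{+y}-k_{-y})(k_{+y}+k_{-y}-2\bar y)=0$ for some constant $\bar y$. The first factor vanishes on no interval, so $r_++r_-=0$ and $\bm k_++\bm k_-$ is constant. Each sheet is thus symmetric about a point, and the two sheets are again perfectly nested.

We now solve the kinetic equation for any number of convex pockets of the kind just described. We assume that all directions are regular and that $Q_0=\gamma\langle\phi,\phi\rangle$. Let $T\to0$ with $D/T^{2/3}\to d<\infty$. We write $q=T^{1/3}z$, denote the initial and final energies of a transition by $T\epsilon$ and $T\epsilon'$, and put $\Omega=\epsilon'-\epsilon$. With $f(\epsilon)=1/(e^\epsilon+1)$ and $Z=2\sum_aw_a$, define
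\[
g=\frac{NZ\,|\Omega|\,|f(\epsilon)-f(\epsilon')|}
{64\pi^3|z|\sinh^2(\Omega/2)\,[(d+Bz^2)^2+C^2\Omega^2/z^2]}
\]
and $K(\alpha)=\int dz\,d\epsilon\,d\epsilon'\,z^2g$. At criticality, $d=0$, the integrals give
\begin{equation}
K=\frac{\Gamma_{\rm E}(7/3)\,\zeta(4/3)}{12\sqrt3\,\pi^2}\,\frac{NZ}{B^{4/3}C^{2/3}},
\label{K}
\end{equation}
where $\Gamma_{\rm E}$ is Euler's function.

A function of $\alpha$ will be called odd if it changes sign under $\alpha\to\alpha+\pi$. On odd functions $I_a(\alpha)$ obeying
\begin{equation}
\sum_aR_aI_a=0
\label{neutral}
\end{equation}
we introduce the two functionals
\begin{align*}
{\cal C}[I]&=\sum_a\int_0^{2\pi}\!\!d\alpha\,\frac{R_av_a^2}{K}\,I_a^2,\\
{\cal R}[I]&=\sum_a\int_0^{2\pi}\!\!d\alpha\,\frac{v_a}{R_a}\,\big[(\eta_aY_a+I_a)'\big]^2 .
\end{align*}
Here $I_a$ is the flow along pocket $a$ produced by the singular collisions, and Eq.~(\ref{neutral}) is the conservation of the group momenta.

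Our second result has three parts. If $\gamma/T^{4/3}\to s$ with $0<s<\infty$, then
\begin{equation}
T^{4/3}\sigma\to\min_I\Big\{{\cal C}[I]+\frac1s{\cal R}[I]\Big\}.
\label{scal}
\end{equation}
If the FS is balanced and $T^{8/3}\ll\gamma\ll T^{4/3}$, which includes the clean metal, then
\begin{equation}
T^{4/3}\sigma\to\sum_a\int_0^{2\pi}\!\!d\alpha\,\frac{R_av_a^2Y_a^2}{K}.
\label{law}
\end{equation}
If it is not balanced and $T^2\ll\gamma\ll T^{4/3}$, then
\begin{equation}
\gamma\sigma\to{\cal P}\equiv\min_I{\cal R}[I]>0 .
\label{plateau}
\end{equation}
Together with Eq.~(\ref{bound}), Eq.~(\ref{law}) shows that for convex pockets balance is necessary and sufficient for the $T^{4/3}$ law of the clean metal.

The minima exist and the minimizers are smooth. Indeed, once one $I_a$ is eliminated by Eq.~(\ref{neutral}), each problem is a coercive one-dimensional quadratic problem with smooth coefficients and a positive definite derivative term. Furthermore, ${\cal R}$ vanishes only for $I_a=-\eta_aY_a$, which obeys Eq.~(\ref{neutral}) exactly when Eq.~(\ref{bal}) holds. This proves that ${\cal P}>0$ on an unbalanced FS.

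To derive the three limits we label a transition by $(a,\alpha,z,\epsilon,\epsilon')$. The labels $(\alpha,z)$ and $(\alpha+\pi,-z)$ denote opposite sides of a pocket and the same $\bm q$. By Eq.~(\ref{mu}),
\begin{equation}
Q_s=T^{2/3}\min_b\sum_a\!\int\! d\alpha\,dz\,d\epsilon\,d\epsilon'\,w_a\,g_{T}\,(\Delta\phi-b)^2 ,
\label{scaled}
\end{equation}
where the exact weight $g_T$ is bounded by $c\,g|_{d=0}$. The ratio $g_T/g$ tends to one, uniformly for $z$ in compact sets excluding zero and for $|\epsilon|,|\epsilon'|\le L\equiv2\ln(1/T)$.

The lower bounds follow from trial functions. Let $I$ be the minimizer in Eq.~(\ref{scal}), and put $u_a=v_a(\eta_aY_a+I_a)'/(sR_a)$. The Euler equation is
\[
u_a'/R_a-\beta=v_a^2I_a/K ,
\]
with an odd multiplier $\beta(\alpha)$. We take for $\phi$ the extension of $T^{-4/3}u$, and $b=T^{-4/3}q\beta$. By dominated convergence, the leading term of Eq.~(\ref{delta}) contributes $[{\cal C}+o(1)]T^{-4/3}$ to Eq.~(\ref{scaled}). The remainder contributes $O(T^{-2/3})$, by the estimate (\ref{T2}). Also $T^{4/3}Q_0\to{\cal R}/s$, and
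\[
T^{4/3}\langle v_x,\phi\rangle\to\sum_a\!\int\! d\alpha\,\eta_aY_a'u_a={\cal R}/s+{\cal C},
\]
where we integrated by parts and used Eq.~(\ref{neutral}). Inserting these values in Eq.~(\ref{var}) gives the lower bound in Eq.~(\ref{scal}).

For Eq.~(\ref{law}) the same calculation applies with $I_a=-\eta_aY_a$, $\beta=0$, and $u_a$ the odd primitive of $R_av_a^2I_a/K$. For Eq.~(\ref{plateau}) we take the minimizer of ${\cal R}$ and put $u_a=v_a(\eta_aY_a+I_a)'/R_a$. Its Euler equation is Eq.~(\ref{inv}), and both its squared norm and its overlap with $v_x$ tend to ${\cal P}$. Hence $\phi=u/\gamma$ gives $\gamma\sigma\ge{\cal P}-o(1)-O(T^2/\gamma)$.

The upper bounds must hold for every $\phi$, whatever its energy dependence. We obtain them from the dual form of the variational principle \cite{JSW}, by constructing a flow $F_a(\alpha,z,\epsilon,\epsilon')$ on the transitions. We require $F$ to change sign when a transition is reversed, $(z,\epsilon,\epsilon')\to(-z,\epsilon',\epsilon)$. We also require it to be neutral, meaning that it integrates to zero over the transitions with any given $(\bm q,\omega)$. Applying $GX^2\ge2FX-F^2/G$ to the integrand of Eq.~(\ref{scaled}), we see that $b$ drops out:
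\begin{equation}
Q_s[\phi]\ge2\sum_a\!\int\! F_a\Delta\phi-T^{-2/3}\sum_a\!\int\!\frac{F_a^2}{w_ag_T}.
\label{dual}
\end{equation}

We label a state by $\epsilon$ and by the tangent angle $\theta$ of its own constant-energy curve. A transition starting from this state has a direction $\hat\alpha(\theta)$, which depends smoothly on $q$, $\nu$ and $T\epsilon$, and equals $\theta$ when $q=\nu=0$. By the reversal property, $\int F_a\Delta\phi=\int d\theta\,d\epsilon\,\phi\,{\rm div}F_a$, where
\[
{\rm div}F_a=-2\int\! dz\,d\epsilon'\,F_a(\hat\alpha,z,\epsilon,\epsilon')\,\partial_\theta\hat\alpha .
\]
Expanding $\xi_{\bm k+\bm q}-\xi_{\bm k}=q\nu$ gives $\hat\alpha=\theta+q/2R_a-\eta_a\nu/v_a$ to first order. For any smooth $\Phi$ we then have, in the range where $g_T/g\to1$,
\begin{align}
\Phi(\hat\alpha)\,\partial_\theta\hat\alpha={}&\Phi+\partial_\theta\Big[\Phi\Big(\frac{q}{2R_a}-\frac{\eta_a\nu}{v_a}\Big)\Big]+q^2\Phi_2\nonumber\\
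&+O\big(T(1+|\epsilon|+|\epsilon'|)\big).
\label{taylor}
\end{align}
Here $\Phi$ and the second-order coefficient $\Phi_2$ are evaluated at $\theta$.

Fix a smooth odd $I$ obeying Eq.~(\ref{neutral}). Let $\chi_\Lambda$ be the indicator of the set $1/\Lambda\le|z|\le\Lambda$, $|\epsilon|,|\epsilon'|\le\Lambda$, and let $K_\Lambda=\int dz\,d\epsilon\,d\epsilon'z^2g\chi_\Lambda$. The first part of the flow is
\[
F_a^{(1)}=T^{-1/3}R_aI_a\,m,\qquad m=zg\chi_\Lambda/K_\Lambda .
\]
It is neutral by Eq.~(\ref{neutral}). The function $m$ is odd in $z$ and symmetric in $\epsilon,\epsilon'$, so the terms $\Phi$ and $q^2\Phi_2$ of Eq.~(\ref{taylor}) integrate to zero. Thus ${\rm div}F_a^{(1)}=U_a+O(T^{2/3})$, with
\[
U_a=-\partial_\theta\Big[I_a\!\int\! dz\,d\epsilon'\,m\Big(z-T^{1/3}\frac{2\eta_aR_a\Omega}{v_az}\Big)\Big].
\]
The symmetry of $m$ also gives $\int d\epsilon\,U_a=-I_a'$.

This divergence does not yet have the energy profile $p(\epsilon)=-f'(\epsilon)$ of the driving term, and a second flow is needed to correct it. Let $p_L$ be $p$ restricted to $|\epsilon|\le L$ and normalized to one, and set $V_a=U_a+p_LI_a'$. This function is odd in $\theta$ and has zero integral over $\epsilon$. Together with its $\theta$ derivatives it is bounded by $c\,p(\epsilon)$. We put
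\[
F_a^{(2)}=\tfrac12\chi(z)\big[V_a(\alpha,\epsilon)\,p_*(\epsilon')-V_a(\alpha,\epsilon')\,p_*(\epsilon)\big],
\]
where $\chi$ and $p_*$ are the uniform probability densities on $1\le|z|\le2$ and on $|\epsilon|\le1$. This flow is neutral, because opposite sides of a pocket cancel. It is even in $z$, so the terms of Eq.~(\ref{taylor}) linear in $q$ and $\nu$ drop out, and ${\rm div}F_a^{(2)}=-V_a+O(T^{2/3})p$. The total flow $F=F^{(1)}+F^{(2)}$ therefore obeys
\begin{equation}
{\rm div}F_a=-p_L(\epsilon)\,I_a'(\theta)+O(T^{2/3})\,p(\epsilon).
\label{div}
\end{equation}

In the last term of Eq.~(\ref{dual}), $F^{(1)}$ contributes $T^{-4/3}[{\cal C}_\Lambda+o(1)]$, where ${\cal C}_\Lambda$ is ${\cal C}$ with $K$ replaced by $K_\Lambda$. On the support of $F^{(2)}$ one has $g\ge ce^{-E}/(1+E)$ and $|F^{(2)}|\le ce^{-E}$, with $E=\max(|\epsilon|,|\epsilon'|)$. Its contribution is therefore $O(T^{-2/3})$, and the cross term is $O(T^{-1})$.

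In the coordinates $(\theta,\epsilon)$, the overlap $\langle v_x,\phi\rangle$ has the density $p\,\eta_aY_a'\phi$ and the norm $\langle\phi,\phi\rangle$ has the density $p(R_a/v_a)\phi^2$. Both hold up to factors $1+O(T\epsilon)$ and exponentially small tails. We insert Eqs.~(\ref{dual}) and (\ref{div}) in Eq.~(\ref{var}) and maximize over $\phi$ point by point. Since $\int d\epsilon\,(p_L-p)^2/p=O(T^2)$, the result is
\begin{equation}
\sigma\le\frac{{\cal C}_\Lambda[I]+o(1)}{T^{4/3}}+\frac{\big[\sqrt{{\cal R}[I]}+O(T^{2/3})\big]^2}{\gamma}.
\label{upper}
\end{equation}
We use the same three functions $I$ as in the lower bounds, and let first $T\to0$ and then $\Lambda\to\infty$. For $I_a=-\eta_aY_a$ the last term is $O(T^{4/3}/\gamma)$, which is negligible when $\gamma\gg T^{8/3}$. In each case the upper bound meets the lower one. This proves Eqs.~(\ref{scal})--(\ref{plateau}).

With a weak impurity rate $\gamma$, the resistivity of an unbalanced metal thus rises from its residual value $\gamma/{\cal R}[0]$ and stops at $\gamma/{\cal P}$ in the window $\gamma^{3/4}\ll T\ll\gamma^{1/2}$. The ratio of the two values does not depend on the amplitude. Saturation was already predicted in Ref.~\cite{MYC}, at a level set by the total momentum alone. In a compensated metal that level is infinite, whereas $\gamma/{\cal P}$ is finite.

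A very small anisotropy is enough for this to matter. Take two pockets of radius $k_F$ and velocity $v$, one of electrons and one of holes, and give the first a warping $k_F(1+\lambda\cos4\alpha)$. To first order in $\lambda$,
\[
\sum_a\eta_aR_aY_a=k_F^2\lambda\,(5\cos3\alpha+9\cos5\alpha).
\]
The minimum of ${\cal R}$ divides this mismatch equally between the pockets. To leading order ${\cal P}=1125\pi vk_F\lambda^2$, while ${\cal R}[0]=2\pi vk_F$. A warping of one percent therefore limits the singular rise of the resistivity to a factor of about 18.

In the presence of LRC forces the singularity moves to a finite $q_c$, and isolated hot spots are short-circuited as in Ref.~\cite{HR}. It was suggested in Ref.~\cite{CDG} that the nearly isotropic scattering at $|\bm q|\approx q_c$ weakens this objection. Our construction limits that effect when $q_c$ is small. For any amplitude confined to $|q|\le2q_c\le q_0$, Eqs.~(\ref{delta}) and (\ref{inv}) give
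\[
Q_s[\phi]\le c\int\! d^2q\,d\omega\,W|\mu|\,\big(q_c^6+\omega^2+T^2\big).
\]
The usual transport rate contains $q_c^2$ in place of the bracket. For $\omega\sim T\lesssim q_c^3$, even a perfectly isotropic ring is thus less effective on an unbalanced FS than that rate suggests, by at least a factor of order $q_c^4$.

Our analysis leaves the singular quasiparticle lifetime of Ref.~\cite{CDG} untouched. It does not address corrections beyond the kinetic equation, or interlayer hopping. For a FS with inflection points we have proved the bound (\ref{bound}), but neither its converse nor the exact crossover.

The results bear on layered compensated metals, such as the iron-based superconductors, where circular hole pockets and elliptical electron pockets do not form a balanced FS. In the two-dimensional limit, a $T^{4/3}$ term due to critical small-angle scattering should there be a correction to the residual resistivity. It should saturate at a level proportional to the disorder, and disappear as samples are made cleaner. Controlled irradiation, combined with the value of ${\cal P}$ computed from the measured bands, would test this prediction.

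\end{document}
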